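\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Rigid resolutions and face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

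\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$, $n\geq 2$, be a standard graded polynomial ring
over an infinite field $K$, and let $\mm=(x_1,\ldots,x_n)$. For a graded
ideal $I\subset S$ we write $\Gin(I)$ for its reverse lexicographic generic
initial ideal, and we consider the nonnegative integers
\[
\delta_i(I)=\beta_i(\Gin(I))-\beta_i(I).
\]
The rigidity theorem of Conca, Herzog and Hibi \cite[Corollary 2.4]{CHH}
states that in characteristic $0$ the vanishing of $\delta_i(I)$ forces
that of $\delta_k(I)$ for every $k\geq i$. The case $i=0$ goes back to
Aramova, Herzog and Hibi \cite{AHH}.

In this paper we determine, for every $n$ and in every characteristic,
exactly which sequences $\delta_0(I),\delta_1(I),\ldots$ occur. The face
polynomial of a simplicial complex $\Gamma$ is
$f_\Gamma(t)=\sum_{\sigma\in\Gamma}t^{|\sigma|}$. We prove that in
characteristic $0$ a sequence $(\delta_i)$ comes from a graded ideal of $S$
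if and only if
\[
\sum_i\delta_it^i=(1+t)\bigl(f_{\Gamma_1}(t)+\cdots+f_{\Gamma_m}(t)\bigr),
\]
where $m\geq 0$ and the $\Gamma_k$ are subcomplexes of the boundary of a
simplex with $n-1$ vertices, see Corollary \ref{total}. More generally,
Theorem \ref{main} describes all differences between the graded Betti tables
of $\Gin(I)$ and $I$, up to a shift of the rows. Two consequences, each of
which is sharp and contains the rigidity theorem, are that
\[
\delta_k(I)\neq 0\quad\Longrightarrow\quad
\delta_i(I)\geq\binom{k}{i}\ \text{ for all } i,
\]
and that $\delta_i(I)/\binom{n}{i}$ is a nonincreasing function of $i$.

The closest earlier result is due to Murai and Singla
\cite[Corollary 2.3]{MS}, who showed that from homological degree $1$ on
rigidity holds in each row of the Betti table of $I$ separately. Murai and
Hibi \cite{MH} constructed ideals for which the first vanishing $\delta_i(I)$
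is at a prescribed place, and Caviglia and Varbaro \cite{CV} deduced from the
vanishing of $\delta_i(I)$ that the high syzygy modules of $I$ are
componentwise linear. These results concern the positions of the zeros. As
for the nonzero values, the cancellation principle \cite{G,P} says that one
passes from the table of $\Gin(I)$ to that of $I$ by consecutive
cancellations. Our results say which collections of cancellations take place.

In the first section we study the upper bound for Betti numbers in terms of
annihilator numbers given in \cite{CHH}. Theorem \ref{defect} expresses the
gap in this bound by face polynomials. It holds over any commutative ring and
needs no genericity. In Section 2 we apply it to $\Gin(I)$ in characteristic
$0$, and to the lex-segment ideal and all stable initial ideals of $I$ in any
characteristic. The ideals which prove the converse are constructed in
Section 3.

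The last section deals with positive characteristic. There the rigidity
theorem for $\Gin(I)$ fails completely: up to a shift of the rows, every
collection of consecutive cancellations in the homological degrees
$0,\ldots,n-1$ is realized by a monomial ideal, see Theorem \ref{positive}.

\section{The gap in the upper bound for Betti numbers}

We set $[r]=\{1,\ldots,r\}$. By a simplicial complex we mean a nonempty finite
family of finite sets which is closed under taking subsets. Thus
$\{\emptyset\}$ is a simplicial complex, and its face polynomial is $1$.

\begin{Definition}
For $r\geq 1$ let $\FF_r$ be the set of all finite sums, including the empty
sum, of polynomials $f_\Gamma(t)$, where $\Gamma$ is a simplicial complex
consisting of proper subsets of $[r-1]$. We write $\FF_r[s]$ for the set of
polynomials $\sum_{j\geq 0}C_j(t)s^j$ with all $C_j\in\FF_r$.
\end{Definition}

Note that $\{0\}=\FF_1\subset\FF_2\subset\cdots$.

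Let $R$ be a commutative ring, $M$ an $R$-module and $y=y_1,\ldots,y_r$ a
sequence in $R$. The Koszul complex
$K(y;M)=\bigoplus_{\sigma\subseteq[r]}Me_\sigma$ has the differential
$\partial=\sum_qy_q\iota_q$. Here $\iota_q$ is the contraction, which sends
$ae_\sigma$ to $\pm ae_{\sigma\setminus\{q\}}$ if $q\in\sigma$, and to $0$
otherwise. One has $\iota_q\partial=-\partial\iota_q$. We denote cycles,
boundaries and homology by $Z_i(y;M)$, $B_i(y;M)$ and $H_i(y;M)$, and length
by $\ell$. Following \cite{AH} we call $y$ {\em almost regular} on $M$ if the
modules
\[
A_p=\bigl((y_1,\ldots,y_{p-1})M:_My_p\bigr)/(y_1,\ldots,y_{p-1})M,
\qquad p=1,\ldots,r,
\]
have finite length.

Contractions are a familiar tool in the study of Koszul homology, see for
instance \cite{R} and \cite[Lemma 2.1]{CHH}. We use them through the next
lemma, which is a dual form of the usual leading term argument over the
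exterior algebra, cf.\ \cite{AHH2}.

\begin{Lemma}
\label{faces}
Let $A$ be an $R$-module of finite length, and let
\[
N_i\subseteq\bigoplus_{\sigma\subseteq\{2,\ldots,r\},\ |\sigma|=i}Ae_\sigma,
\qquad i=0,\ldots,r-1,
\]
be submodules such that $N_{r-1}=0$ and $\iota_qN_i\subseteq N_{i-1}$ for all
$i\geq 1$ and $q\geq 2$. Then $\sum_i\ell(N_i)t^i\in\FF_r$.
\end{Lemma}

\begin{proof}
Order the sets $\sigma$ according to the value of $\sum_{q\in\sigma}2^q$. Let
$D_\sigma\subseteq A$ be the module of coefficients of $e_\sigma$ in those
elements of $N_{|\sigma|}$ which involve no $e_\tau$ with $\tau>\sigma$. The
$D_\sigma$ with $|\sigma|=i$ are the factors of a filtration of $N_i$, so that
$\ell(N_i)=\sum_{|\sigma|=i}\ell(D_\sigma)$.

If $\tau<\sigma$ and both sets contain $q$, then
$\tau\setminus\{q\}<\sigma\setminus\{q\}$. Applying $\iota_q$ we therefore get
$D_\sigma\subseteq D_{\sigma\setminus\{q\}}$ for $q\in\sigma$. Hence
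\[
\Gamma_k=\{\sigma: \ell(D_\sigma)\geq k\},\qquad
k=1,\ldots,\ell(D_\emptyset),
\]
are simplicial complexes. None of them contains $\{2,\ldots,r\}$, and a set
$\sigma$ belongs to exactly $\ell(D_\sigma)$ of them. Thus
$\sum_i\ell(N_i)t^i=\sum_kf_{\Gamma_k}(t)\in\FF_r$.
\end{proof}

\begin{Theorem}
\label{defect}
Let $y=y_1,\ldots,y_r$ be almost regular on $M$.
\begin{itemize}
\item[(a)] The modules $H_i(y;M)$ with $i\geq 1$ have finite length, and
\[
\sum_{p=1}^r\ell(A_p)(1+t)^{r-p}-\sum_{i\geq 1}\ell(H_i(y;M))t^{i-1}
\in(1+t)\FF_r.
\]
\item[(b)] If $R=S$, the module $M$ is $\NN$-graded and the $y_p$ are linear
forms, then
\[
\sum_{p,j}\dim_K(A_p)_j\,s^{j+1}(1+t)^{r-p}
-\sum_{i\geq 1,\,j}\dim_KH_i(y;M)_{i+j}\,s^{j+1}t^{i-1}
\]
belongs to $(s+t)\FF_r[s]$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use induction on $r$. For $r=1$ we have $H_1(y;M)=A_1e_1$, and both
differences are $0$. Let $r>1$, and set $y'=y_2,\ldots,y_r$, $A=A_1$ and
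$\bar M=M/y_1M$. The modules attached to $y'$ and $\bar M$ are
$A_2,\ldots,A_r$.

Since $y_1A=0$, the module $U=e_1\wedge K(y';A)$ is a subcomplex of $K(y;M)$.
The kernel of the natural surjection $K(y;M)/U\to K(y';\bar M)$ is the mapping
cone of the isomorphism $y_1\colon K(y';M/A)\to K(y';y_1M)$, and so it is
exact. We obtain exact sequences
\[
H_{i-1}(y';A)\to H_i(y;M)\to H_i(y';\bar M)\to H_{i-2}(y';A)\to H_{i-1}(y;M),
\]
whose outer maps are induced by $z\mapsto e_1\wedge z$. Put
\[
N_i=\{z\in K_i(y';A): e_1\wedge z\in B_{i+1}(y;M)\}.
\]
Then $B_i(y';A)\subseteq N_i\subseteq Z_i(y';A)$, and the sequences above
become
\[
0\to \frac{Z_{i-1}(y';A)}{N_{i-1}}\to H_i(y;M)\to H_i(y';\bar M)\to
\frac{N_{i-2}}{B_{i-2}(y';A)}\to 0.
\]
The lengths of $Z_{i-1}(y';A)$ and $B_{i-2}(y';A)$ add up to the length of
$K_{i-1}(y';A)$. Hence for $i\geq 1$ we have
\begin{equation}
\label{length}
\ell(H_i(y;M))=\ell(H_i(y';\bar M))+\binom{r-1}{i-1}\ell(A)
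-\ell(N_{i-1})-\ell(N_{i-2}).
\end{equation}

For $q\geq 2$ the map $\iota_q$ preserves boundaries and satisfies
$\iota_q(e_1\wedge z)=-e_1\wedge\iota_qz$. Therefore
$\iota_qN_i\subseteq N_{i-1}$. Moreover $N_{r-1}=0$, because $B_r(y;M)=0$. By
Lemma \ref{faces} the polynomial $N(t)=\sum_i\ell(N_i)t^i$ lies in $\FF_r$.
According to \eqref{length}, the difference in (a) is the sum of $(1+t)N(t)$
and the corresponding difference for $y'$ and $\bar M$. This proves (a).

In the situation of (b) we give each $e_q$ degree $1$ and let $N_{i,j}$ be the
part of $N_i$ with coefficients in the degree $j$ component of $A$. Counting
dimensions in degree $i+j$ we get, in place of \eqref{length},
\begin{align*}
\dim_KH_i(y;M)_{i+j}&=\dim_KH_i(y';\bar M)_{i+j}
+\binom{r-1}{i-1}\dim_K(A_1)_j\\
&\qquad-\dim_KN_{i-1,j}-\dim_KN_{i-2,j+1}.
\end{align*}
For fixed $j$, Lemma \ref{faces} applies to the vector spaces $N_{i,j}$ and
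shows that $C_j(t)=\sum_i\dim_KN_{i,j}\,t^i$ lies in $\FF_r$. The difference in
(b) is the sum of $(s+t)\sum_jC_j(t)s^j$ and the corresponding difference for
$y'$ and $\bar M$, and (b) follows.
\end{proof}

\section{Quantitative rigidity of resolutions}

From now on the ideals under consideration are graded and different from $0$
and $S$. We record the Betti table of an ideal $I$ in the polynomial
\[
P_I=\sum_{i,j}\beta_{i,i+j}(I)s^jt^i.
\]
Inequalities between power series are meant coefficientwise.

Let $y=y_1,\ldots,y_n$ be a basis of $S_1$, and let $k_p(I,y)\in\ZZ[[s]]$ be
the Hilbert series of the image of $I$ in $S/(y_1,\ldots,y_p)$. In particular
$k_n(I,y)=0$. We define
\begin{equation}
\label{E}
\begin{split}
E(I,y)&=\sum_{p=1}^n\bigl((1-s)k_{p-1}(I,y)-k_p(I,y)\bigr)(1+t)^{n-p}\\
&=(1-s)(1+t)^{n-1}k_0(I,y)-(s+t)\sum_{p=1}^{n-1}(1+t)^{n-p-1}k_p(I,y).
\end{split}
\end{equation}
Let $M=S/I$ and $M^{(p)}=M/(y_1,\ldots,y_p)M$. The exact sequence
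\[
0\to A_p(-1)\to M^{(p-1)}(-1)\to M^{(p-1)}\to M^{(p)}\to 0
\]
shows that $(1-s)k_{p-1}(I,y)-k_p(I,y)$ is the Hilbert series of $A_p(-1)$.
Hence $E(I,y)$ is the first sum in Theorem \ref{defect}(b), while the second
sum is $P_I$.

We write $\xx$ for the sequence $x_n,x_{n-1},\ldots,x_1$. A generic $y$ is
almost regular on $S/I$. It also satisfies $k_p(I,y)=k_p(\Gin(I),\xx)$, since
taking reverse lexicographic initial ideals commutes with adding the last
variables \cite[Proposition 15.12]{Ei}. For generic $y$ we abbreviate
$k_p(I,y)$ and $E(I,y)$ to $k_p(I)$ and $E_I$. By semicontinuity of rank one
has $k_p(I,y')\leq k_p(I)$ for every basis $y'$ of $S_1$. Theorem \ref{defect}
now gives
\begin{equation}
\label{Delta}
\Delta_I:=E_I-P_I\in(s+t)\FF_n[s].
\end{equation}

For a monomial $u\neq 1$ let $m(u)$ be the largest index of a variable dividing
$u$. A monomial ideal $J$ is {\em stable} if $x_iu/x_{m(u)}\in J$ whenever
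$u\in J$ is a monomial and $i<m(u)$. Lex-segment ideals are stable, and in
characteristic $0$ so are all generic initial ideals for term orders with
$x_1>\cdots>x_n$. The following fact is essentially contained in \cite{CHH}
and \cite{MS}.

\begin{Lemma}
\label{stable}
If $J$ is stable, then $P_J=E(J,\xx)$. In particular, if $\Gin(I)$ is stable,
then $\Delta_I=P_{\Gin(I)}-P_I$.
\end{Lemma}

\begin{proof}
By Eliahou and Kervaire \cite{EK} we have
$P_J=\sum_us^{\deg u}(1+t)^{m(u)-1}$, where $u$ runs through the minimal
monomial generators of $J$. Let $r=n-p+1$. The module $A_p$ for $\xx$ and $S/J$
has as a basis the monomials $v\in K[x_1,\ldots,x_r]$ with $v\notin J$ and
$vx_r\in J$. For such a $v$ the monomial $vx_r$ is a minimal generator: otherwise
$vx_r/x_i\in J$ for some $i<r$, and stability gives $v\in J$. So $v\mapsto vx_r$
is a bijection from this basis to the minimal generators $u$ with $m(u)=r$.
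This proves the first assertion. The second follows from $E_I=E(\Gin(I),\xx)$.
\end{proof}

\begin{Theorem}
\label{necessary}
Let $K$ have arbitrary characteristic. Let $J$ be the lex-segment ideal
$\Lex(I)$ with the Hilbert function of $I$, or a stable ideal of the form
$\ini_\tau(\gamma I)$, where $\tau$ is a term order and $\gamma\in\GL_n(K)$.
Then
\[
P_J-P_I\in(s+t)\FF_n[s].
\]
In particular this holds for $J=\Gin(I)$ if $\chara(K)=0$.
\end{Theorem}

\begin{proof}
Since $I$ and $J$ have the same Hilbert series, Lemma \ref{stable} and
\eqref{E} yield
\[
P_J-P_I=\Delta_I+(s+t)\sum_{p=1}^{n-1}(1+t)^{n-p-1}
\bigl(k_p(I)-k_p(J,\xx)\bigr).
\]
Here $(1+t)^{n-p-1}\in\FF_n$, as it is the face polynomial of the complex of
all subsets of $[n-p-1]$. In view of \eqref{Delta} it remains to show that
$k_p(J,\xx)\leq k_p(I)$.

Suppose that $J=\ini_\tau(\gamma I)$, and set $X=(x_{n-p+1},\ldots,x_n)$. Then
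$J+X\subseteq\ini_\tau(\gamma I+X)$, whence
$k_p(J,\xx)\leq k_p(\gamma I,\xx)\leq k_p(I)$.

Suppose that $J=\Lex(I)$. For $p=1$ the inequality is Green's hyperplane
restriction theorem, which is valid over any infinite field
\cite[Theorem 4.2.12]{BH}. The image of $J$ in $S/(x_n)$ is again a lex-segment
ideal. It is therefore contained in $\Lex(\bar I)$, where $\bar I$ is the image
of $I$ in $S/(y_1)\cong K[x_1,\ldots,x_{n-1}]$. The general case follows by
induction on $p$.
\end{proof}

\begin{Corollary}
\label{inequalities}
With $I$ and $J$ as in Theorem {\em\ref{necessary}}, set
$\delta_i=\beta_i(J)-\beta_i(I)$ and
$\delta_{i,j}=\beta_{i,i+j}(J)-\beta_{i,i+j}(I)$.
\begin{itemize}
\item[(a)] If $\delta_k\neq 0$, then $\delta_i\geq\binom{k}{i}$ for all $i$.
\item[(b)] $(i+1)\delta_{i+1}\leq(n-i)\delta_i$ for $0\leq i<n$. In other
words, $\delta_i/\binom{n}{i}$ is nonincreasing.
\item[(c)] If $k\geq 1$ and $\delta_{k,j}\neq 0$, then
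$\delta_{i,j}\geq\binom{k-1}{i-1}$ for all $i\geq 1$.
\end{itemize}
\end{Corollary}

\begin{proof}
Write $P_J-P_I=(s+t)\sum_jC_j(t)s^j$ with $C_j\in\FF_n$. The product
$(1+t)f_\Gamma(t)$ is the face polynomial of the cone over $\Gamma$. Setting
$s=1$ we see that $\sum_i\delta_it^i$ is a sum of face polynomials of complexes
on $[n]$. A face with $k$ elements contains $\binom{k}{i}$ faces with $i$
elements, which gives (a). Counting in two ways the pairs of faces
$\tau\subset\sigma$ with $|\tau|=i$ and $|\sigma|=i+1$ gives (b).

Finally, $\delta_{i,j}$ is the coefficient of $t^i$ in $tC_j+C_{j-1}$. If
$\delta_{k,j}\neq 0$, then $C_j\geq(1+t)^{k-1}$ or $C_{j-1}\geq(1+t)^k$, and
(c) follows in both cases.
\end{proof}

Each of (a) and (b) implies \cite[Corollaries 2.4 and 2.7]{CHH}, and (c)
implies \cite[Corollary 2.3]{MS}. By Theorem \ref{defect}(a), the inequalities
(a) and (b) also hold for the gap between Koszul homology and its upper bound.
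This extends \cite[Theorem 2.3]{CHH} to all almost regular sequences.

\section{Ideals with prescribed cancellations}

In this section we show that, up to a power of $s$, there is no restriction on
$\Delta_I$ other than \eqref{Delta}. The polynomial $\Delta_I$ does not change
under a change of coordinates. If $g\neq 0$ is a form of degree $b$, then
$k_p(gI)=s^bk_p(I)$ and $P_{gI}=s^bP_I$, so that $\Delta_{gI}=s^b\Delta_I$. By
Lemma \ref{stable} we have $\Delta_I=0$ if $I$ is principal or generated by
linear forms. We write $H(M)=\Tor^S(K,M)$ for the Koszul homology of $M$ with
respect to $x_1,\ldots,x_n$.

We use two operations on ideals. The first is the liaison addition of Schwartau
\cite{Sch}, see also \cite{GM}.

\begin{Lemma}
\label{addition}
Let $f\in I$ and $g\in J$ be coprime forms of degrees $a$ and $b$, and assume
that $b$ is the initial degree of $J$. Set $L=gI+fJ$. Then $gI\cap fJ=(fg)$, the
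natural map $H(gI)\oplus H(fJ)\to H(L)$ is surjective, and
\[
\Delta_L=s^b\Delta_I+s^a\Delta_J.
\]
\end{Lemma}

\begin{proof}
We have $(fg)\subseteq gI\cap fJ\subseteq(g)\cap(f)=(fg)$, and hence an exact
sequence
\[
0\to(fg)\to gI\oplus fJ\to L\to 0.
\]
The module $(fg)$ is free and $fg$ is a minimal generator of $fJ$. So the first
map is injective on Koszul homology. Consequently the second one is surjective
on Koszul homology, and $P_L=s^bP_I+s^aP_J-P_{(fg)}$.

Let $y$ be generic, let $0\leq p\leq n-1$, and denote reduction modulo
$y_1,\ldots,y_p$ by a bar. Then $\bar f$ and $\bar g$ are nonzero. We claim that
$\bar g\bar I\cap\bar f\bar J=(\bar f\bar g)$. For $p\leq n-2$ the sequence
$f,g,y_1,\ldots,y_p$ is regular, so $\bar f$ and $\bar g$ are coprime and we
argue as before. For $p=n-1$ we are in a polynomial ring in one variable. There
$\bar J=(\bar g)$ by the assumption on $b$, and
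$\bar f\bar J=(\bar f\bar g)\subseteq\bar g\bar I$. The claim gives
\[
k_p(L)=s^bk_p(I)+s^ak_p(J)-k_p((fg)).
\]
By \eqref{E} the same relation holds with $E$ in place of $k_p$. Since
$\Delta_{(fg)}=0$, the lemma follows.
\end{proof}

The second operation removes one generator. Let $L$ be an ideal and
$\theta\colon L\to K(-d)$ a surjective homomorphism of graded $S$-modules. It
induces a map
\[
\theta_*\colon H(L)\to H(K(-d))=\bigoplus_{\sigma\subseteq[n]}Ke_\sigma,
\]
where $Ke_\sigma$ lies in degree $d+|\sigma|$. Let $\rho(t)=\sum_i\rho_it^i$,
where $\rho_i$ is the rank of $\theta_*$ in homological degree $i$. The long
exact homology sequence shows that
\begin{equation}
\label{kernel}
P_{\Ker\theta}=P_L-s^d\rho(t)+s^{d+1}\,\frac{(1+t)^n-\rho(t)}{t}.
\end{equation}

\begin{Proposition}
\label{block}
Let $\Gamma$ be a simplicial complex consisting of proper subsets of $[n-1]$.
Then there is an ideal $I\subset S$, of initial degree $d$ say, with
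\[
\Delta_I=s^d(s+t)f_\Gamma(t).
\]
\end{Proposition}

\begin{proof}
Let us call a simplicial complex $\Sigma$ on $[n]$ {\em attainable} if there
exist an ideal $L$ generated in a single degree $d$, a surjection
$\theta\colon L\to K(-d)$ and a form $h$ of degree $d-1$ such that
\begin{itemize}
\item[(i)] $\Delta_L=0$;
\item[(ii)] $h\mm\subseteq L$ and $\theta(hx_n)=1$;
\item[(iii)] the image of $\theta_*$ is spanned by the $e_\sigma$ with
$\sigma\in\Sigma$.
\end{itemize}

Let $G$ be a nonempty proper subset of $[n]$. Choose $v\in[n]\setminus G$, let
$\pp=(x_q: q\in G\cup\{v\})$, and let $\eta\colon\pp\to K(-1)$ take the
coefficient of $x_v$. The space $H(\pp)$ is spanned by the classes of the cycles
$\partial e_\sigma$ with $\emptyset\neq\sigma\subseteq G\cup\{v\}$. The map
$\eta_*$ sends such a class to $\pm e_{\sigma\setminus\{v\}}$ if $v\in\sigma$,
and to $0$ otherwise. So its image is spanned by the $e_\tau$ with
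$\tau\subseteq G$. Taking $G=[n-1]$ and $h=1$, we see that the complex of all
subsets of $[n-1]$ is attainable.

Now suppose that $\Sigma$ is attained by $(L,\theta,h)$, and let $G$, $\pp$ and
$\eta$ be as above. We show that $\Sigma\cup\{\tau:\tau\subseteq G\}$ is
attainable. Choose $f\in L_d$ with $\theta(f)=1$, and $q\in G$. Since $K$ is
infinite, some linear form $g=x_v+\lambda x_q$ does not divide $f$. Set
$L'=gL+f\pp$ and $h'=gh$. By Lemma \ref{addition} we have $\Delta_{L'}=0$ and
$gL\cap f\pp=(fg)$. As $\theta(f)=\eta(g)=1$, the rule
\[
\theta'(gu+fw)=\theta(u)+\eta(w),\qquad u\in L,\ w\in\pp,
\]
defines a surjection $\theta'\colon L'\to K(-d-1)$, and (ii) holds for
$(L',\theta',h')$. Because $H(gL)\oplus H(f\pp)\to H(L')$ is surjective, the
image of $\theta'_*$ is the sum of the images of $\theta_*$ and $\eta_*$. This
gives (iii).

Applying this step to the sets $G=\sigma\cup\{n\}$ with $\sigma\in\Gamma$, we
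find $(L,\theta,h)$ which attains
\[
\Sigma=\{\tau:\tau\subseteq[n-1]\}\cup\{\sigma\cup\{n\}:\sigma\in\Gamma\}.
\]
Let $I=\Ker\theta$. Its initial degree is $d$, since $\dim_KL_d\geq n\geq 2$. We
have $\rho(t)=(1+t)^{n-1}+tf_\Gamma(t)$, and \eqref{kernel} becomes
\[
P_I=P_L-s^d(1-s)(1+t)^{n-1}-s^d(s+t)f_\Gamma(t).
\]
On the other hand, (ii) implies that $\theta(hy_1)\neq 0$ for a generic linear
form $y_1$. Hence $L=I+Khy_1$, and $k_p(I)=k_p(L)$ for $p\geq 1$. Since
$k_0(I)=k_0(L)-s^d$, formula \eqref{E} gives
\[
E_I=E_L-s^d(1-s)(1+t)^{n-1}.
\]
The assertion follows by subtraction, because $E_L=P_L$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}
\label{main}
Assume $\chara(K)=0$. For $F\in\ZZ[s,t]$ the following conditions are
equivalent:
\begin{itemize}
\item[(a)] $P_{\Gin(I)}-P_I=s^dF$ for some graded ideal $I\subset S$ and some
$d\geq 0$;
\item[(b)] for every $d\gg 0$ there is a graded ideal $I\subset S$ with
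$P_{\Gin(I)}-P_I=s^dF$;
\item[(c)] $F\in(s+t)\FF_n[s]$.
\end{itemize}
\end{Theorem}

\begin{proof}
Obviously (b) implies (a), and (a) implies (c) by Theorem \ref{necessary}. For
the remaining implication recall from Lemma \ref{stable} that
$P_{\Gin(I)}-P_I=\Delta_I$, and that $\Delta_{x_1I}=s\Delta_I$. It is thus enough
to find, for each $C\in\FF_n[s]$, an ideal $I$ with $\Delta_I=s^d(s+t)C$, where
$d$ is the initial degree of $I$.

The polynomial $C$ is a sum of terms $s^jf_\Gamma(t)$, and we use induction on
their number. For $C=0$ take $I=(x_1)$. Suppose that $I$ has been found for $C$,
and consider $C+s^jf_\Gamma$. Proposition \ref{block} provides an ideal $J$ of
initial degree $b$ with $\Delta_J=s^b(s+t)f_\Gamma$. Pick nonzero forms
$f\in I_{d+j}$ and $g\in J_b$. Over the algebraic closure of $K$, fix a point on
each component of the hypersurface $f=0$ in $\mathbb{P}^{n-1}$. For a general
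$\gamma\in\GL_n(K)$ the form $\gamma g$ vanishes at none of these points. After
replacing $J$ and $g$ by $\gamma J$ and $\gamma g$, we may therefore assume that
$f$ and $g$ are coprime. Then $L=gI+fJ$ has initial degree $d+b$, and by Lemma
\ref{addition}
\[
\Delta_L=s^b\Delta_I+s^{d+j}\Delta_J=s^{d+b}(s+t)(C+s^jf_\Gamma).\qedhere
\]
\end{proof}

\begin{Corollary}
\label{total}
Assume $\chara(K)=0$, and let $\delta(t)=\sum_i\delta_it^i\in\ZZ[t]$.
\begin{itemize}
\item[(a)] There is a graded ideal $I\subset K[x_1,\ldots,x_n]$ with
$\delta_i(I)=\delta_i$ for all $i$ if and only if $\delta(t)\in(1+t)\FF_n$.
\item[(b)] Let $\delta(t)\neq 0$. Such an ideal exists for some $n$ if and only
if $\delta(t)=(1+t)(a+f_\Gamma(t))$ for an integer $a\geq 0$ and a simplicial
complex $\Gamma$.
\end{itemize}
\end{Corollary}

\begin{proof}
For (a) set $s=1$ in Theorem \ref{main}. A sum of $a+1$ face polynomials equals
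$a+f_\Gamma$, where $\Gamma$ is the disjoint union of the complexes. Together
with $f_{\{\emptyset\}}=1$ this shows that (b) follows from (a).
\end{proof}

Thus, when the number of variables is free, the Kruskal--Katona theorem decides
whether a given sequence occurs.

\begin{Remark}
Some shift is needed in Theorem \ref{main}, since $\beta_{i,i+j}(\Gin(I))$ is at
most $\binom{n}{i}\dim_KS_j$. We do not determine the least possible $d$, and we
do not claim a converse of Theorem \ref{necessary} for $\Lex(I)$ or for other
term orders. With $\Delta_I$ in place of $P_{\Gin(I)}-P_I$, Theorem \ref{main}
and its proof are valid in any characteristic.
\end{Remark}

The last example of this section shows in particular that the bounds in
Corollary \ref{inequalities}(a) and (b) are attained.

\begin{Example}
Let $\chara(K)=0$. For $1\leq k\leq n-1$, the complex of all subsets of $[k-1]$
yields an ideal with $\delta_i(I)=\binom{k}{i}$ for all $i$. The complex of all
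proper subsets of $[n-1]$ yields an ideal with $\delta_i(I)=\binom{n}{i}$ for
$i\leq n-2$ and $\delta_{n-1}(I)=n-1$.

For $n=3$ the set $\FF_3$ is generated by $1$, $1+t$ and $1+2t$. So the sequences
which occur are precisely $(a,a+b,b)$ with $0\leq b\leq 2a$. The sequence
$(1,2,2,1)$ is compatible with both the rigidity theorem and the cancellation
principle, but it occurs for no $n$.
\end{Example}

\section{Cancellations in positive characteristic}

For an ideal $I$ we set
\[
z_j(I)=\sum_i\dim_KZ_i(x_1,\ldots,x_n;I)_{i+j}\,t^i.
\]
This polynomial depends only on the subspace $I_j$ of $S_j$. It has degree less
than $n$ and constant term $\dim_KI_j$. The space of boundaries in homological
degree $i$ and degree $i+j$ has dimension $\binom{n}{i+1}\dim_KI_{j-1}$ minus the
coefficient of $t^{i+1}$ in $z_{j-1}(I)$. Hence, if $I$ and $J$ have the same
Hilbert function, then
\begin{equation}
\label{cycles}
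P_J-P_I=(s+t)\sum_js^j\,\frac{z_j(J)-z_j(I)}{t}.
\end{equation}

We recall some elementary properties of generic initial ideals. The operation
$\Gin$ preserves inclusions and Hilbert functions, and
$\Gin(I)\Gin(J)\subseteq\Gin(IJ)$. It follows that $\Gin(x_1^aI)=x_1^a\Gin(I)$.
Moreover $\Gin(JS)=\Gin(J)S$ for an ideal $J\subset K[x_1,\ldots,x_r]$. Indeed, a
generic $\gamma\in\GL_n(K)$ followed by reduction modulo $x_{r+1},\ldots,x_n$
restricts to a generic $\gamma'\in\GL_r(K)$, and $\ini(\gamma f)=\ini(\gamma'f)$
for all nonzero forms $f\in J$. This gives one inclusion, and the Hilbert
functions agree.

\begin{Lemma}
\label{unit}
Assume $\chara(K)>0$. Let $2\leq r\leq n$, let $q\geq 3$ be a power of
$\chara(K)$, and set $D=(r-1)(q-1)$. Then there is a monomial ideal $J\subset S$
with $x_1^3\in J$ and
\[
P_{\Gin(J)}-P_J=s^D(s+t)t^{r-2}.
\]
\end{Lemma}

\begin{proof}
By the preceding remarks we may assume that $r=n$. Consider
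\[
L=(x_1^3)+\mm^D,\qquad u=(x_2\cdots x_n)^{q-1},\qquad v=x_1u/x_2.
\]
Both $u$ and $v$ are minimal generators of $L$. For $w\in\{u,v\}$ let
$\theta_w\colon L\to K(-D)$ take the coefficient of $w$, and let $L_w$ be its
kernel. We show that $J=L_v$ has the required property.

We first prove that $\Gin(L_v)=L_u$. The space $W=(L_v)_D$ is the hyperplane of
$S_D$ spanned by the monomials other than $v$. Let $\gamma\in\GL_n(K)$ be
generic. A monomial of degree $D$ which is smaller than $u$ in the reverse
lexicographic order lies in $(x_1^q,\ldots,x_n^q)$. This ideal is fixed by
$\gamma$ and its degree $D$ component is contained in $W$, so all such monomials
belong to $\gamma W$. Next, $u\notin\gamma W$. In fact, this is the open
condition that $v$ appears in $\gamma^{-1}u$, and the substitution
$x_2\mapsto x_1+x_2$ in $u$ produces $v$ with coefficient $q-1\neq 0$. It follows
that each monomial $w'>u$ of degree $D$ is the leading monomial of an element
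$w'-\lambda u$ of $\gamma W$. Thus $\Gin(L_v)$ contains all monomials of degree
$D$ other than $u$. It also contains $x_1^3$ and $\mm^{D+1}$, and hence $L_u$.
Equality holds because the Hilbert functions agree.

Now we compute the image of $(\theta_w)_*$. This map is $\ZZ^n$-graded if
$e_\tau$ in the target is given the multidegree of $w\prod_{i\in\tau}x_i$. In
these multidegrees the exponent of $x_1$ is at most $2$, so the Koszul complexes
of $L$ and $\mm^D$ coincide there, and we may replace $L$ by $\mm^D$. The Koszul
complex of $S$ is exact in positive degrees. Hence the cycles with coefficients
in $S_D$ are spanned by the elements $\partial(w'e_\sigma)$, where $w'$ is a
monomial of degree $D-1$. Such an element is mapped to
$\pm e_{\sigma\setminus\{i\}}$ if $w=x_iw'$ for some $i\in\sigma$, and to $0$
otherwise. So the image is spanned by the $e_\tau$ with
$\supp(w)\not\subseteq\tau$.

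Since $\supp(v)=[n]$ and $\supp(u)=\{2,\ldots,n\}$, the polynomial $\rho(t)$ of
$\theta_v$ exceeds that of $\theta_u$ by $t^{n-1}$. By \eqref{kernel} we conclude
that $P_{L_u}-P_{L_v}=s^D(s+t)t^{n-2}$.
\end{proof}

To combine these ideals we separate them by large Frobenius powers. A related use
of such powers, for the construction of Borel-fixed ideals, appears in the work of
Caviglia and Kummini \cite{CK}.

\begin{Theorem}
\label{positive}
Assume $\chara(K)>0$. For $F\in\ZZ[s,t]$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $P_{\Gin(I)}-P_I=s^dF$ for some graded ideal $I\subset S$ and some
$d\geq 0$;
\item[(b)] for every $d\gg 0$ there is a monomial ideal $I\subset S$ with
$P_{\Gin(I)}-P_I=s^dF$;
\item[(c)] $F=(s+t)C$, where $C\in\NN[s,t]$ has degree at most $n-2$ in $t$.
\end{itemize}
In particular, the polynomials $\sum_i\delta_i(I)t^i$ are exactly the products
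$(1+t)c(t)$ with $c\in\NN[t]$ of degree at most $n-2$.
\end{Theorem}

\begin{proof}
Clearly (b) implies (a). That (a) implies (c) is the cancellation principle, and
we recall the argument. Suppose $I_j\neq 0$, and let $I_{\langle j\rangle}$ be the
ideal generated by $I_j$. The coefficients of $z_j(I)$ and $z_j(\Gin(I))$ are the
numbers $\beta_{i,i+j}$ of $I_{\langle j\rangle}$ and of
$\Gin(I_{\langle j\rangle})$, respectively. Hence $z_j(I)\leq z_j(\Gin(I))$, and
\eqref{cycles} gives (c).

Assume (c). Since we may multiply $I$ by powers of $x_1$, it suffices to prove
(b) for one value of $d$. For $C=0$ take $I=(x_1)$. Otherwise write
\[
C=\sum_{k=0}^Ns^{j_k}t^{r_k-2},\qquad 2\leq r_k\leq n.
\]
Choose successively powers $q_N,q_{N-1},\ldots,q_0\geq 3$ of $\chara(K)$ such that
the numbers $D_k=(r_k-1)(q_k-1)$ satisfy $D_k-j_k\geq D_{k+1}-j_{k+1}+3$. Set
$a_k=D_0-D_k+j_k$. Then $a_0\geq 0$ and $a_{k+1}\geq a_k+3$. Let $J_k$ be the
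ideal of Lemma \ref{unit} for $r_k$ and $q_k$, and put $I_k=x_1^{a_k}J_k$. Since
$x_1^3\in J_k$, we have
\[
I_0\supseteq I_1\supseteq\cdots\supseteq I_N.
\]
Furthermore $P_{\Gin(I_k)}-P_{I_k}=s^{D_0+j_k}(s+t)t^{r_k-2}$. By \eqref{cycles}
this means that
\begin{equation}
\label{single}
z_j(\Gin(I_k))-z_j(I_k)=
\begin{cases}
t^{r_k-1}&\text{if } j=D_0+j_k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $Q$ be a power of $\chara(K)$ with $Q>D_0+j_k+1$ for all $k$. Set
$h_k=x_1^{(N-k)Q}x_2^{kQ}$ and $e=NQ+Q-1$, and define
\[
I=\sum_{k=0}^Nh_kI_k+\mm^e,\qquad I'=\sum_{k=0}^Nh_k\Gin(I_k)+\mm^e.
\]
The least common multiple of two different $h_k$ has degree greater than $e$.
Therefore the sum $\sum_kh_kS$ is direct in all degrees $\leq e$, and for $j<e$ we
obtain
\begin{equation}
\label{sum}
z_j(I)=\sum_kz_{j-NQ}(I_k),\qquad z_j(I')=\sum_kz_{j-NQ}(\Gin(I_k)).
\end{equation}
For $j\geq e$ we have $I_j=I'_j=S_j$. In particular $I$ and $I'$ have the same
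Hilbert function. As $NQ+D_0+j_k<e$ for all $k$, formulas \eqref{cycles},
\eqref{single} and \eqref{sum} give $P_{I'}-P_I=s^{NQ+D_0}F$.

It remains to prove that $I'=\Gin(I)$, and for this we only need
$I'\subseteq\Gin(I)$. Because the $I_k$ decrease, $I$ contains
\[
(h_0,\ldots,h_k)I_k=x_1^{(N-k)Q}(x_1^Q,x_2^Q)^kI_k.
\]
For generic $\gamma$ the span of $\gamma x_1$ and $\gamma x_2$ contains a linear
form with leading term $x_2$, and its $Q$th power lies in $\gamma(x_1^Q,x_2^Q)$.
So $x_2^Q\in\Gin(x_1^Q,x_2^Q)$, and it follows that
$h_k\Gin(I_k)\subseteq\Gin(I)$. Since also $\mm^e\subseteq\Gin(I)$, the proof is
complete.
\end{proof}

We end with an explicit case, which shows that the hypothesis on the characteristic
cannot be dropped from the theorem of Conca, Herzog and Hibi.

\begin{Example}
Let $q\geq 3$ be a power of $\chara(K)>0$. Let $I\subset K[x_1,x_2,x_3]$ be
generated by $x_1^3$ and all monomials of degree $2q-2$ other than
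$x_1x_2^{q-2}x_3^{q-1}$. This is the ideal of Lemma \ref{unit} for $r=n=3$, and so
\[
(\delta_0(I),\delta_1(I),\delta_2(I))=(0,1,1).
\]
Thus $I$ and $\Gin(I)$ have the same number of generators, while their first and
second Betti numbers differ.
\end{Example}

\end{document}
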